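# Twisting numbers and the length minimizing property of autonomous Hamiltonian paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an autonomous Hamiltonian on an arbitrary closed symplectic manifold. Under a non-degeneracy assumption we attach to $G$ an integer $e(G)$, built from the number of its non-constant contractible orbits of period one and the Conley–Zehnder indices of its critical points. We prove that $e(G)\ge 0$. When $e(G)=0$, the flow of $G$ minimizes the Hofer length in its homotopy class if and only if the maximum and the minimum are under-twisted. An explicit example with $e(G)=1$ shows that this is sharp. The example has no non-constant orbit of period one, and it contradicts a theorem of Oh as stated.

**Contents**

§1. Introduction
§2. Preliminaries
§3. Chain level Floer theory and the equivariant product
§4. Construction of a Floer cycle through the maximum
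§5. The case of excess zero
§6. The case of excess one

## §1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Hofer [H1] assigned to the path $\{\phi_H^t\}_{0\le t\le 1}$ generated by a Hamiltonian $H$ the length
$$\|H\|=\int_0^1(\max H_t-\min H_t)\,dt .$$
We write $F\sim H$ when the paths of $F$ and $H$ are homotopic with fixed ends. We call $H$ *length minimizing* if $\|H\|\le\|F\|$ for all $F\sim H$, so minimality always refers to the homotopy class.

Work of Hofer [H2], Lalonde–McDuff [LM], Entov [En], McDuff–Slimowitz [MS] and Oh [Oh1] led to the following theorem of Schlenk (see also [Us]).

**Theorem I [Sc].** *An autonomous Hamiltonian with no non-constant contractible periodic orbit of period at most one is length minimizing.*

Kerman and Lalonde [KL] discovered that on symplectically aspherical manifolds it is enough to control the orbits of period exactly one, provided the extrema are under-twisted in the following sense.

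**Definition 1.1.** A critical point $x$ of an autonomous Hamiltonian $G$ is *under-twisted* if the linearized flow at $x$ has no non-constant closed orbit of period at most one. Otherwise it is *over-twisted*. It is *Floer non-degenerate* if $1$ is not an eigenvalue of $d\phi_G^1(x)$.

The main theorem of [Oh2] extends this to all closed manifolds in the following form.

**Assertion $(*)$ [Theorem II, Oh2].** *An autonomous Hamiltonian is length minimizing if*

1. *it has no non-constant contractible orbit of period one,*
2. *it has an under-twisted maximum and an under-twisted minimum,*
3. *all its critical points are Floer non-degenerate.*

Related criteria restrict the first Chern class [L], [Oh3], or require $\omega$ to be rational and the length to be small [K].

We will show that $(*)$ is false. What it misses is the twisting of the critical points other than the extrema. Once this is taken into account, one can also allow non-constant orbits of period one.

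A Floer non-degenerate critical point $x$ has a *twisting number* $\tau(x)\in\mathbb Z$, defined in §2. It is half the difference between the Morse index and the suitably normalized Conley–Zehnder index, and it vanishes at under-twisted points. If the quadratic part of $G$ at $x$ is $\sum\pi a_j|z_j|^2$ in Darboux coordinates, then
$$\tau(x)=\sum_j \operatorname{sign}(a_j)\,\lfloor |a_j|\rfloor . \tag{1.1}$$

**Definition 1.2.** An autonomous Hamiltonian $G$ is *regular* if its critical points are Floer non-degenerate with distinct critical values, and $\dim\ker(d\phi_G^1-1)=1$ along each non-constant contractible orbit of period one. Up to time shift there are then finitely many such orbits. Let $N(G)$ be their number.

Let $(x_i,y_i)$, $1\le i\le r$, be the pairs of critical points for which $[G(x_i),G(y_i))$ is a finite bar in the rational persistent homology of the sublevel sets of $G$. The *excess* of $G$ is
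$$e(G)=N(G)+\sum_{i=1}^r\big(\tau(y_i)-\tau(x_i)\big). \tag{1.2}$$

Our main result is the following.

**Theorem II.** *Let $G$ be a regular autonomous Hamiltonian on an arbitrary closed symplectic manifold. Then $e(G)\ge0$. If $e(G)=0$, then $G$ is length minimizing if and only if its maximum and its minimum are under-twisted.*

Every $M$ carries Hamiltonians with $e(G)=0$ and $N(G)$ arbitrarily large (Example 5.2). By approximation we also obtain a statement with no non-degeneracy hypothesis, which contains Theorem I.

**Theorem III.** *Let $G$ be any smooth function on a closed symplectic manifold. Suppose that $G$ has no non-constant contractible orbit of period one and no over-twisted critical point. Then $G$ is length minimizing.*

The hypothesis $e(G)=0$ cannot be weakened to $e(G)\le1$, even when $N(G)=0$.

**Theorem IV.** *There is a closed toric four-manifold with a regular Hamiltonian $G$ which satisfies (1)–(3), has $e(G)=1$, and is not length minimizing. Moreover $(*)$ fails in every dimension $2n\ge4$.*

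We read condition (3) as it is used in [Oh2], where it serves to define the Floer complex. If it is instead read as forbidding non-zero closed orbits of the linearized flows for all periods up to one, then $(*)$ becomes the Morse case of Theorem III.

The proof of Theorem IV is elementary and uses no Floer theory: we write down $G$ and a shorter path.

For Theorem II we replace the $S^1$-equivariant perturbations of [Oh2] by the $\mathbb Z/p$-equivariant pair-of-pants product of Seidel [Se] and Shelukhin–Zhao [SZ]. On arbitrary closed manifolds this product is constructed in the preprint [BX] of Bai and Xu, on which Theorems II and III depend. We regard $G$ as the $p$-th iterate of the small Hamiltonian $G/p$ and compute the leading term of a maximal minor of the equivariant differential. That term is $T^{\ell}u^{2e(G)}$, where $T$ is the Novikov variable and $u$ is the equivariant parameter.

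The exponent $\ell$ is a total bar length, and comparing bar lengths through this product is Shelukhin's idea [Sh]. Çineli, Ginzburg and Gürel [CGG] follow the equivariant parameter along the shortest bar. The new point here is to read off the exponent of $u$ in the whole minor. The last step, from a Floer cycle to minimality, is a dual form of the argument in [KL] and [Oh2].

## §2. Preliminaries

For $H$ normalized to have mean zero, put $E^+(H)=\int_0^1\max H_t\,dt$. For general $H$ we subtract the mean first. Let $E^+(\widetilde\phi_H)=\inf_{F\sim H}E^+(F)$, and call $H$ *positively minimizing* if $E^+(H)=E^+(\widetilde\phi_H)$.

**Lemma 2.1** (cf. [Oh1]).

1. *If $G$ is autonomous and both $G$ and $-G$ are positively minimizing, then $G$ is length minimizing.*
2. *A smooth uniform limit of positively minimizing Hamiltonians is positively minimizing.*

*Proof.* Let $F\sim G$ and let $\overline F$ generate the inverse path. Then $\overline F\sim-G$ and $\|F\|=E^+(F)+E^+(\overline F)$, which gives (1).

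For (2), note that $E^+$ is subadditive under composition of paths and that $(\phi_H^t)^{-1}\phi_{H'}^t$ has length $\|H'-H\|$. Hence $|E^+(\widetilde\phi_H)-E^+(\widetilde\phi_{H'})|\le\|H-H'\|$. ∎

As in [Oh2] we use the action
$$\mathcal A_H([x,w])=-\int w^*\omega-\int_0^1H_t(x(t))\,dt .$$
Non-degenerate capped orbits are graded by the Conley–Zehnder index, with sign and shift fixed as follows. The Floer differential lowers the action and raises the degree by one. A critical point of a $C^2$-small Morse function, with its constant capping, has degree equal to its Morse index. Up to the sign of the action these are the conventions of [BSWX].

A Floer non-degenerate critical point $x$ of $G$ is a Morse critical point. Let $|x|_G$ be its degree with the constant capping, and define $\tau(x)$ by
$$|x|_G=\operatorname{ind}_G(x)-2\tau(x). \tag{2.1}$$
Let $L_x$ be the linearization of $X_G$ at $x$. The sign of $\det(1-e^{sL_x})$ determines the parity of $|x|_{sG}$, and this determinant does not change sign for $s>0$. So $\tau(x)$ is an integer. If $x$ is under-twisted, the determinant has no zero in $(0,1]$, and $\tau(x)=0$. The standard properties of the index show that $\tau$ is additive under symplectic splittings of $L_x$, that (1.1) holds, and that $\tau$ changes sign when $G$ is replaced by $-G$.

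Now let $G$ be Morse with distinct critical values, and let $\partial_M$ be its rational Morse coboundary operator. By Barannikov's theorem [Ba], the Morse complex has a basis $\{\tilde x\}$ indexed by the critical points with two properties. First, $\tilde x$ is a non-zero multiple of $x$ plus a combination of critical points of the same index and larger value. Second,
$$\partial_M\tilde x_i=\tilde y_i,\qquad \partial_M\tilde z_j=0 , \tag{2.2}$$
where the $x_i,y_i,z_j$ list each critical point once. The pairs $(x_i,y_i)$ are uniquely determined and are those of Definition 1.2. We have
$$\operatorname{ind}(y_i)=\operatorname{ind}(x_i)+1,\qquad \ell_i:=G(y_i)-G(x_i)>0 .$$
The Morse complex of $-G$ is the transpose of that of $G$, so its pairs are $(y_i,x_i)$. For regular $G$ it follows that
$$e(-G)=e(G). \tag{2.3}$$

## §3. Chain level Floer theory and the equivariant product

Fix an odd prime $p$. Let $\Lambda$ be the field of series $\sum c_kT^{\lambda_k}$ with $c_k\in\mathbb F_p$ and real $\lambda_k\to+\infty$. The valuation $\nu$ is the least exponent that occurs, and $\Lambda_0=\{\nu\ge0\}$.

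Let $\mathcal R\subset\mathcal O$ be the rings defined like $\Lambda_0$, with coefficients in $\mathbb F_p[[u]]$ and $\mathbb F_p((u))$ respectively. Write $[X]_0$ for the coefficient of $T^0$ in a scalar, vector or matrix $X$. A scalar $X$ is a unit of $\mathcal R$ or $\mathcal O$ exactly when $[X]_0$ is a unit of the coefficient ring. The sign $\doteq$ means equality up to a factor in $\mathbb F_p^\times$.

Let $(W,\partial)$ be a complex over $\Lambda_0$ with an action of $\mathbb Z/p=\langle g\rangle$. Its *Tate complex* is $W\otimes(\mathcal O\oplus\mathcal O\theta)$, where $|u|=2$ and $|\theta|=1$, with differential
$$Dw=\partial w+(1-g)w\,\theta,\qquad D(w\theta)=-(\partial w)\theta+u(1+g+\dots+g^{p-1})w . \tag{3.1}$$

We now list what we use from [BX]; see also [BSWX, §2]. The structure constants there are defined by abstract perturbations, so energy identities hold exactly. An empty compactified moduli space contributes zero, and one consisting of regular solutions without bubbling or breaking is counted in the usual way. A one-periodic Hamiltonian is called non-degenerate if its contractible one-periodic orbits are.

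**(F1) The Floer complex** [BX, Theorems A, B, F and §1.3]. For non-degenerate $H$ there is a $\mathbb Z/2$-graded complex $(CF(H),\partial)$, free over $\Lambda_0$ on the contractible one-periodic orbits. A trajectory of energy $E$ is counted with weight $T^E$. Thus the generator $x$ stands for $T^{\mathcal A_H([x,w])}[x,w]$, and adding a function of time to $H$ does not change the complex.

Continuation maps identify the homologies of the complexes $CF(H)\otimes\Lambda$ with one space $HF(M)$, of dimension $\dim H^*(M;\mathbb F_p)$. For a chain $z$ let $\nu(z)$ be the least valuation of its coefficients. The spectral invariants
$$\rho(H;a)=\inf\{-\nu(z):[z]=a\},\qquad 0\ne a\in HF(M),$$
satisfy $\rho(F;a)=\rho(H;a)$ for normalized $F\sim H$.

**(F2) The map to Morse theory** [BX, Theorem E]. The top-degree component of the map from the Floer complex to the Morse complex is a chain map $\sigma_H:CF(H)\otimes\Lambda\to\Lambda$. It induces a functional $\sigma$ on $HF(M)$ which is independent of $H$. The value $\sigma_H(x)$ counts finite energy solutions of
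$$\partial_s\zeta+J\big(\partial_t\zeta-\beta(s)X_H(\zeta)\big)=0,\qquad \zeta(-\infty,\cdot)=x, \tag{3.2}$$
where $\beta$ decreases from $1$ to $0$. A solution has weight $T^{\lambda(\zeta)}$, where the drop in action is
$$\lambda(\zeta)=\iint|\partial_s\zeta|^2\,ds\,dt-\iint|\beta'(s)|\,H_t(\zeta)\,ds\,dt . \tag{3.3}$$
Bubbles and broken-off trajectories add their energy to (3.3).

For the last two facts, suppose that $H$ and its iterate $H^{(p)}_t=pH_{pt}$ are both non-degenerate.

**(F3) The equivariant complex** [BX, Theorem I, in its Borel form]. There is a complex $(C,d)$, free over $\mathcal R$ on symbols $x$ and $x\theta$, where $x$ runs over the generators of $CF(H^{(p)})$. As in [SZ], the Borel construction has two features:

- Setting $u=\theta=0$ is a chain map $C\to CF(H^{(p)})$.
- The zero-energy part $[d]_0$ is given, up to signs, by (3.1) with $\partial=0$, where $g$ shifts time by $1/p$.

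**(F4) The equivariant product** [BX, Theorems J, M]. There is an $\mathcal O$-linear chain map $P$ from the Tate complex of $CF(H)^{\otimes p}$ to $C\otimes_{\mathcal R}\mathcal O$. For each generator $x$ of $CF(H)$ and $\alpha\in\{0,1\}$ it satisfies
$$[P(x^{\otimes p}\theta^\alpha)]_0\doteq u^{k(x)}x^{(p)}\theta^\alpha,\qquad 2k(x)=p|x|-|x^{(p)}| . \tag{3.4}$$
Here $x^{(p)}$ is the iterated orbit with the iterated capping.

Formula (3.4) is the local form of the theorem that $P$ is a filtered isomorphism on Tate cohomology. The zero-energy solutions are the branched covers of trivial cylinders. Since $P$ has degree zero, the power of $u$ is as stated, and the isomorphism property says that the coefficient is non-zero.

The following criterion is dual to [Proposition 5.2, KL] and [Proposition 4.2, Oh2].

**Proposition 3.1.** *Let $H$ be non-degenerate. Suppose that $x^+$ is the unique maximum point of every $H_t$, that $X_H$ is autonomous near $x^+$, and that $x^+$ is under-twisted. If $CF(H)$ contains a cycle in which $x^+$ has coefficient $1$, then $H$ is positively minimizing.*

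*Proof.* We may assume that $H$ is normalized. Let $F\sim H$ be normalized. After a reparametrization of time, which does not change $E^+(F)$, it is one-periodic and non-degenerate. By (3.3), every solution of (3.2) for $F$ has $\lambda(\zeta)\ge-E^+(F)$. Therefore, whenever $\sigma(a)\ne0$,
$$E^+(F)\ge-\rho(F;a)-\nu(\sigma(a)). \tag{3.5}$$

Now consider a solution for $H$ with $\lambda(\zeta)=-E^+(H)$. It has no bubbles or breaking, $\partial_s\zeta=0$, and $H_t(\zeta)=\max H_t$. Hence $\zeta\equiv x^+$.

This constant solution has index $2n-|x^+|=0$, because $\tau(x^+)=0$. An element $\xi$ of the kernel of its linearization solves (3.2) on $T_{x^+}M$ for the quadratic part $Q\le0$ of $H$. The energy identity gives
$$\iint|\partial_s\xi|^2=\iint|\beta'|\,Q(\xi)\le0,$$
so $\xi=0$. The constant solution is therefore regular and counts $\pm1$.

Thus $\nu(\sigma_H(x^+))=-E^+(H)$, while $\nu(\sigma_H(x))>-E^+(H)$ for every other generator $x$. Let $a$ be the class of the given cycle. Its coefficients lie in $\Lambda_0$, so $\nu(\sigma(a))=-E^+(H)$ and $\rho(F;a)=\rho(H;a)\le0$. Now (3.5) gives $E^+(F)\ge E^+(H)$. ∎

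## §4. Construction of a Floer cycle through the maximum

In this section $G$ is regular, $x^+$ is its maximum point, and $N=N(G)$.

Choose a compatible almost complex structure $J$ whose metric is Morse–Smale for $G$. We use a classical fact (see [HS]). There is $\kappa>0$, smaller than the area of any non-constant $J$-sphere, such that for all small $\epsilon>0$ the Floer trajectories of $\epsilon G$ with energy at most $\kappa$ are exactly the gradient lines, and these are regular.

Fix an odd prime $p$ so large that:

- this fact applies to $\epsilon=1/p$, and $\|G\|/p<\kappa$;
- the one-periodic orbits of $G/p$ are its critical points, and these are under-twisted for $G/p$;
- the basis in (2.2) reduces modulo $p$, with non-zero leading coefficients;
- $p$ exceeds the covering multiplicity of each of the $N$ non-constant orbits.

**Lemma 4.1.** *There is a Hamiltonian $h$, of period $1/p$ in time and vanishing near $\operatorname{Crit}G$, such that $G_\eta=G+\eta h$ is non-degenerate for all small $\eta>0$. Its contractible one-periodic orbits are the critical points of $G$ and $2Np$ further orbits, which $\mathbb Z/p$ permutes freely.*

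*Proof.* Let $\gamma$ be one of the $N$ orbits, with minimal period $1/q$. Near its image choose a function $\vartheta$ with values in $\mathbb R/\mathbb Z$ such that $\vartheta(\gamma(t))=qt$. Put
$$h=\chi\cos 2\pi p(\vartheta-qt),$$
where $\chi$ is a cut-off function equal to $1$ near $\gamma$. Do this for each orbit, with disjoint supports that avoid $\operatorname{Crit}G$.

The loops $\gamma(\cdot+s)$, $s\in\mathbb R/\frac1q\mathbb Z$, form a non-degenerate critical circle of $\mathcal A_G$. On this circle $\int_0^1h\,dt=\cos2\pi pqs$, a Morse function with $2p$ critical points. By the usual Morse–Bott perturbation argument (cf. [CFHW]), the circle splits into $2p$ non-degenerate orbits. Since $p>q$, the shift by $1/p$ has no fixed point on the circle, so it permutes these orbits freely. By compactness no other contractible orbits appear. ∎

Put $H_t=\frac1p(G_\eta)_{t/p}$, so that $H^{(p)}=G_\eta$. For small $\eta$ the generators of $CF(H)$ are the critical points of $G$, with $|x|=\operatorname{ind}(x)$. By (2.1), the exponent in (3.4) is
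$$k(x)=\tfrac{p-1}2\operatorname{ind}(x)+\tau(x). \tag{4.1}$$

**Lemma 4.2.** *For small $\eta$ the complex $CF(H)$ has a $\Lambda_0$-basis $a_i,b_i,c_j$, homogeneous modulo $2$, such that*
$$\partial a_i=T^{\ell_i/p}b_i,\quad\partial c_j=0,\qquad[a_i]_0\doteq x_i,\quad[b_i]_0\doteq y_i,\quad[c_j]_0\doteq z_j .$$

*Proof.* By compactness and regularity, the counts of trajectories of energy at most $\kappa$ are the same for $H$ as for $G/p$. So modulo $T^\kappa$ the differential is $\partial_M$, with its entry from $x$ to $y$ multiplied by $T^{(G(y)-G(x))/p}$.

If $\tilde x=\sum m_{xy}y$ is an element of the basis (2.2), put $x'=\sum m_{xy}T^{(G(y)-G(x))/p}y$. Then $[x']_0\doteq x$, and modulo $T^\kappa$ we have
$$\partial x_i'\equiv T^{\ell_i/p}y_i',\qquad \partial z_j'\equiv0 .$$
Set $a_i=x_i'$ and $b_i=T^{-\ell_i/p}\partial a_i$. Since $\ell_i/p<\kappa$, we have $[b_i]_0\doteq y_i$. Hence $a_i,b_i,z'_j$ is a $\Lambda_0$-basis.

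By (F1) the rank of $\partial$ is $r$, so the $b_i$ span its image over $\Lambda$. Thus $\partial z'_j=\sum\lambda_{ij}b_i$ with $\nu(\lambda_{ij})\ge\kappa$. Take $c_j=z_j'-\sum\lambda_{ij}T^{-\ell_i/p}a_i$. ∎

Because $p$ is odd, a homogeneous cycle $c$ gives cycles $c^{\otimes p}\theta^\alpha$ in the Tate complex of $CF(H)^{\otimes p}$. The next lemma treats the elements $a_i$.

**Lemma 4.3.** *For $\alpha\in\{0,1\}$ this Tate complex contains an element $\hat a_i^\alpha$ with*
$$[\hat a_i^\alpha]_0\doteq x_i^{\otimes p}\theta^\alpha,\qquad D\hat a_i^\alpha\doteq T^{\ell_i}u^{-(p-1)/2}\,b_i^{\otimes p}\theta^\alpha .$$

*Proof.* Let $V$ be the $\mathbb Z$-graded complex over $\mathbb F_p$ with basis $a$ and $b=\partial a$, where $a$ has the parity of $a_i$. Form the Tate complex of $V^{\otimes p}$ over $\mathbb F_p[u,u^{-1}]$. It is acyclic, since $V^{\otimes p}$ is bounded and acyclic. So $b^{\otimes p}\theta^\alpha=Dw$ for some homogeneous $w$.

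Filter by the number $j$ of factors $b$. The layers with $0<j<p$ are free $\mathbb F_p[\mathbb Z/p]$-modules, so their Tate complexes are acyclic. The layer $j=p$ has zero differential. Hence $b^{\otimes p}\theta^\alpha$ is not exact in the subcomplex $j\ge1$, and the component of $w$ with $j=0$ is non-zero. For reasons of degree this component is a multiple of $u^{(p-1)/2}a^{\otimes p}\theta^\alpha$.

Let $\hat a_i^\alpha$ be the image of $u^{-(p-1)/2}w$ under the chain map given by $a\mapsto a_i$ and $b\mapsto T^{\ell_i/p}b_i$. ∎

**Proposition 4.4.** *We have $e(G)\ge0$. If $e(G)=0$, then for small $\eta$ the complex $CF(G_\eta)$ contains a cycle in which $x^+$ has coefficient $1$.*

*Proof.* Let $(C,d)$ be the equivariant complex of $G_\eta=H^{(p)}$.

*Step 1: a normal form over $\mathcal O$.* Define
$$A_i^\alpha\doteq u^{-k(x_i)}P(\hat a_i^\alpha),\quad B_i^\alpha\doteq u^{-k(y_i)}P(b_i^{\otimes p}\theta^\alpha),\quad Z_j^\alpha\doteq u^{-k(z_j)}P(c_j^{\otimes p}\theta^\alpha).$$
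By (3.4) we can choose the constants so that the $T^0$-coefficients of these elements are $x_i\theta^\alpha$, $y_i\theta^\alpha$ and $z_j\theta^\alpha$. The $B_i^\alpha$ and $Z_j^\alpha$ are cycles. Lemma 4.3 and (4.1) give
$$dA_i^\alpha\doteq T^{\ell_i}\,u^{\tau(y_i)-\tau(x_i)}B_i^\alpha . \tag{4.2}$$

The non-constant orbits of $G_\eta$ fall into $2N$ classes $\{\gamma_j=g^j\gamma_0\}_{j\in\mathbb Z/p}$. Split the generators belonging to one class into
$$U=\{\gamma_1,\dots,\gamma_{p-1},\gamma_0\theta\},\qquad U'=\{\gamma_1\theta,\dots,\gamma_{p-1}\theta,\gamma_0\}.$$
By (F3),
$$[d\gamma_j]_0=\pm(\gamma_j-\gamma_{j+1})\theta,\qquad [d(\gamma_0\theta)]_0=\pm u\sum_j\gamma_j .$$
So the block of $[d]_0$ with columns $U$ and rows $U'$ is triangular, with determinant $\pm u$.

Consider the elements $A_i^\alpha,B_i^\alpha,Z_j^\alpha$, together with the elements of $U$ and $dU$ for all $2N$ classes. Their $T^0$-coefficients form a basis over $\mathbb F_p((u))$, so they form an $\mathcal O$-basis of $C\otimes\mathcal O$. In particular $d$ has rank $m=2r+2Np$.

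*Step 2: a maximal minor.* Put $\ell=2\sum\ell_i$ and $\delta=\sum(\tau(y_i)-\tau(x_i))$. In the basis of Step 1, the map $\wedge^md$ kills every monomial except the product $\Omega$ of all the $A_i^\alpha$ and all elements of the sets $U$. By (4.2),
$$(\wedge^md)\,\Omega\doteq T^\ell u^{2\delta}\bigwedge B_i^\alpha\wedge\bigwedge dU . \tag{4.3}$$
Hence every $m\times m$ minor of $d$, taken in the original basis of $C$, lies in $T^\ell\mathcal O\cap\mathcal R=T^\ell\mathcal R$.

Let $I$ consist of the $x_i\theta^\alpha$ and the sets $U$. Let $I'$ consist of the $y_i\theta^\alpha$ and the sets $U'$. Let $\Delta$ be the minor with columns $I$ and rows $I'$.

The product of the elements of $I$ has the same $T^0$-coefficient as $\Omega$. When it is expanded in the new basis, $\Omega$ therefore appears with coefficient $1$ plus terms of positive valuation. Now take the $I'$-component of (4.3). Each of the $2N$ classes contributes a factor $\pm u$ to its leading term, and we obtain
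$$[T^{-\ell}\Delta]_0\doteq u^{2\delta+2N}=u^{2e(G)} . \tag{4.4}$$
The left side lies in $\mathbb F_p[[u]]$. Therefore $e(G)\ge0$.

*Step 3: the cycle.* Suppose that $e(G)=0$. By (4.4), $T^{-\ell}\Delta$ is a unit of $\mathcal R$. Since $d$ has rank $m$ and $\Delta\neq0$, over the fraction field we can write
$$dx^+=\sum_{w\in I}\lambda_w\,dw .$$
By Cramer's rule each $\lambda_w$ is, up to sign, an $m\times m$ minor divided by $\Delta$. Hence $\lambda_w\in\mathcal R$, and $x^+-\sum\lambda_ww$ is a cycle of $C$.

The point $x^+$ has index $2n$, so it is none of the $x_i$, and $x^+\notin I$. Setting $u=\theta=0$ gives the required cycle. ∎

## §5. The case of excess zero

*Proof of Theorem II.* The inequality is part of Proposition 4.4. Suppose that $e(G)=0$ and that both extrema are under-twisted. For small $\eta$, the point $x^+$ is the unique maximum of each $(G_\eta)_t$, and $G_\eta=G$ near it. Propositions 4.4 and 3.1 show that $G_\eta$ is positively minimizing. By Lemma 2.1(2), so is $G$. By (2.3) the same argument applies to $-G$, and Lemma 2.1(1) shows that $G$ is length minimizing.

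The converse is the necessary condition of Ustilovsky [U] and Lalonde–McDuff [LM]. It says that if a length minimizing Hamiltonian has a unique non-degenerate maximum and minimum, then the linearized flows there have no non-constant closed orbit of period less than one. Period one is excluded by regularity. ∎

*Proof of Theorem III.* Choose Morse functions $G_k$ with distinct critical values such that $G_k\to G$ in $C^2$.

A critical point $x$ is over-twisted exactly when $L_x$ has an eigenvalue $ia$ with $a$ real and $|a|\ge2\pi$. This condition is closed. So for large $k$ all critical points of $G_k$ are under-twisted. Being Morse, they are Floer non-degenerate, and they have $\tau=0$.

Suppose that infinitely many $G_k$ have a non-constant contractible one-periodic orbit $\gamma_k$. A subsequence converges to a contractible one-periodic orbit of $G$, which must be a critical point $x$. In a chart around $x$, the loop $\xi_k=\dot\gamma_k/\|\dot\gamma_k\|_{C^0}$ has norm one and mean zero, and it solves
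$$\dot\xi_k=DX_{G_k}(\gamma_k)\,\xi_k .$$
A further subsequence converges to a non-zero one-periodic solution of $\dot\xi=L_x\xi$ with mean zero. This solution is non-constant, so $x$ is over-twisted, contrary to the hypothesis.

Thus for large $k$ the function $G_k$ is regular with $e(G_k)=0$. The proof of Theorem II shows that $\pm G_k$ are positively minimizing, and Lemma 2.1 finishes the proof. ∎

**Remark 5.1.** Theorem I follows from Theorem III. Let $G$ be as in Theorem I. By Sard's theorem, the identity is a uniform limit of smooth functions $\varphi$ with $0\le\varphi'\le1$ and $\varphi'=0$ near the critical values of $G$. The function $\varphi\circ G$ has no non-constant contractible orbit of period one. Its Hessian vanishes at each critical point, because $\varphi''=0$ wherever $\varphi'=0$. Now apply the preceding proof and Lemma 2.1.

**Example 5.2.** On any $M$, take a $C^2$-small Morse function with distinct critical values and a local minimum $x$ which is not global. Arrange that near $x$ it is a constant plus $Q=\sum\pi a_j|z_j|^2$, with rationally independent $a_j>0$.

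Replace $Q$ by $\varphi(Q)$, where $\varphi(s)=s$ for $s\ge s_0$, $\varphi''<0$ on $[0,s_0)$, and $\varphi'(0)=\lambda$ is large with no $\lambda a_j$ an integer. Take $s_0$ so small that the order of the critical values is unchanged.

The new function $G$ is regular. Its non-constant one-periodic orbits lie on the coordinate axes, at the levels where $\varphi'a_j$ is an integer. Hence $N(G)=\sum\lfloor\lambda a_j\rfloor=\tau(x)$. The point $x$ is one of the $x_i$, and all other twisting numbers vanish. So $e(G)=0$.

## §6. The case of excess one

We now prove Theorem IV. The Hamiltonian will be the generator of a circle action plus a small commuting function. We shorten its path by conjugating the circle action.

**The manifold.** Consider the pentagon with vertices
$$v_0=(0,0),\quad v_1=(8,0),\quad v_2=(8,21),\quad v_3=(7,23),\quad v_4=(0,30).$$
Its primitive edge vectors are $(1,0)$, $(0,1)$, $(-1,2)$, $(-1,1)$, $(0,-1)$, and consecutive ones have determinant $1$. So it is the image of the moment map $\mu=(\mu_1,\mu_2)$ of a closed toric four-manifold $M$, normalized so that each $\mu_i$ has a flow of period one. We also write $v_i$ for the fixed point over $v_i$.

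Put
$$K=\mu_1+\mu_2,\qquad f_0=(\mu_1-1)(2\mu_1+\mu_2-32).$$
Then $\phi_K^1=\mathrm{id}$. The function $K$ takes its minimum $0$ only at $v_0$. It takes its maximum $30$ exactly on the sphere $S$ over the edge $v_3v_4$.

**The Hamiltonian.** The critical points of $f_0$ on $M$ lie over the critical points of its restrictions to the open faces of the pentagon. The only critical point of the polynomial in the plane is $(1,30)$, which is outside the pentagon. On the edges, parametrized by lattice length $s$ from the first vertex, we have:

| edge | range of $s$ | $K$ | $f_0$ | $df_0/ds$ |
|---|---|---|---|---|
| $v_0v_1$ | $[0,8]$ | $s$ | $(s-1)(2s-32)$ | $4s-34$ |
| $v_1v_2$ | $[0,21]$ | $8+s$ | $7(s-16)$ | $7$ |
| $v_2v_3$ | $[0,1]$ | $29+s$ | $5(7-s)$ | $-5$ |
| $v_3v_4$ | $[0,7]$ | $30$ | $(6-s)(5-s)$ | $2s-11$ |
| $v_4v_0$ | $[0,30]$ | $30-s$ | $s+2$ | $1$ |

In equivariant Darboux coordinates at a vertex, a function of $\mu$ has quadratic part $\pi a_1|z_1|^2+\pi a_2|z_2|^2$, where $a_1,a_2$ are its derivatives along the two outgoing edges. So the critical set of $f_0$ consists of the five vertices, which are non-degenerate, and one circle in $S$, at $\mu_1=3/2$.

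Near this circle there are symplectic coordinates $(\mu_1,\vartheta,z)\in\mathbb R\times\mathbb R/\mathbb Z\times\mathbb C$ in which
$$K=30-\pi|z|^2,\qquad f_0=(\mu_1-1)(\mu_1-2-\pi|z|^2). \tag{6.1}$$
Let $\chi$ be a cut-off function of $\mu$, supported in this chart and equal to $1$ near the circle. Fix a small $\eta>0$ and put
$$f=f_0+\eta\chi\cos2\pi\vartheta .$$
Then $f$ is a Morse function that Poisson commutes with $K$. Its critical points are the five vertices and the two points $w_+,w_-$ of the circle where $\vartheta=0,\frac12$. All seven are critical points of $K$.

For small $\epsilon>0$ we define
$$G=K+\epsilon f .$$

**Conditions (1) and (3).** Since $K$ and $f$ commute, $\phi_G^t=\phi_K^t\phi_f^{\epsilon t}$. In particular $\phi_G^1=\phi_f^\epsilon$. For small $\epsilon$ the fixed points of this map are exactly the seven critical points of $f$, and they are non-degenerate. Each of them is a critical point of $G$. So every one-periodic orbit of $G$ is constant and Floer non-degenerate.

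**Condition (2).** The values of $G$ at $v_0,\dots,v_4$ and $w_\pm$ are
$$32\epsilon,\quad 8-112\epsilon,\quad 29+35\epsilon,\quad 30+30\epsilon,\quad 30+2\epsilon,\quad 30+\epsilon(-\tfrac14\pm\eta).$$
Thus $G$ is regular, its minimum is at $v_0$, its maximum is at $v_3$, and
$$\|G\|=30-2\epsilon . \tag{6.2}$$
By the table, the coefficients $(a_1,a_2)$ of $G$ are $(1-34\epsilon,\,1-\epsilon)$ at $v_0$ and $(-1+5\epsilon,\,-11\epsilon)$ at $v_3$. All four are non-zero and have absolute value less than one. The flow of $\pi a|z|^2$ has period $1/|a|$, so both extrema are under-twisted.

**A shorter path.** The set $M\setminus S$ is connected. So there is a Hamiltonian isotopy $\psi_s$, starting at the identity and supported in $M\setminus S$, such that $\psi=\psi_1$ sends $v_0$ to $v_2$. Because $\phi_K^1=\mathrm{id}$, the paths
$$t\longmapsto\psi_s\,\phi_K^t\,\psi_s^{-1}\,\phi_f^{\epsilon t},\qquad 0\le s\le1,$$
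all have the same ends. For $s=0$ this is the flow of $G$. For $s=1$ it is generated by
$$F_t=K\circ\psi^{-1}+\epsilon f\circ\psi\circ\phi_K^{-t}\circ\psi^{-1},$$
so $F\sim G$. We have $F_t\circ\psi\circ\phi_K^t=K+\epsilon f\circ\psi$. As $\epsilon\to0$, the maximum points of this function approach $S$ and its minimum points approach $v_0$. Hence
$$\begin{aligned}\max F_t&=30+\epsilon\max_Sf+o(\epsilon)=30+30\epsilon+o(\epsilon),\\ \min F_t&=\epsilon f(v_2)+o(\epsilon)=35\epsilon+o(\epsilon).\end{aligned}$$
Comparing with (6.2), for small $\epsilon$ we get
$$\|F\|=30-5\epsilon+o(\epsilon)<\|G\| .$$

**The excess.** The Betti numbers of $M$ add up to five and $G$ has seven critical points, so there is exactly one pair. It contains $w_+$, which has index $3$ and is the only critical point of odd index. It also contains $v_4$, a local maximum which is not global.

At $v_4$ the coefficients are $(-3\epsilon,\,-1+\epsilon)$, so $\tau(v_4)=0$. At $w_+$ the linearized flow is hyperbolic along $S$, and by (6.1) its normal coefficient is $-(1+\epsilon/2)$. So $\tau(w_+)=-1$, and $e(G)=1$.

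**Higher dimensions.** Let $X$ be any closed symplectic manifold and $G'$ a $C^2$-small Morse function on it. On $M\times X$ the Hamiltonian $G+G'$ satisfies (1)–(3), while $F+G'\sim G+G'$ is shorter. This completes the proof of Theorem IV. ∎

**Remark 6.1.** The functions $F_t$ and $G$ have the same mean, and $\min F_t>\min G$. So the example also contradicts [Theorems IV and 5.1, Oh2].

The proof given there removes the Floer trajectories ending at the minimum by an $S^1$-equivariant perturbation. Along broken trajectories, such a perturbation must agree with those chosen on the other moduli spaces. In our example the gradient line from $w_+$ to $v_4$ is fixed by $S^1$ and lies in a moduli space of virtual dimension $|v_4|_G-|w_+|_G-1=-2$. No small equivariant perturbation removes it. This obstruction does not arise when all twisting numbers vanish.
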